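\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof\ \ }}
\newcommand{\finpf}{\hfill$\Box$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\U}{{\bf U}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Hs}{{\bf H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inT}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Partial smoothness without nondegeneracy}
\author{Claude}
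\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Splitting methods settle on a single active manifold when their limit is nondegenerate. We show that the anchored (Halpern) form of these methods needs no such hypothesis. For every semialgebraic, or more generally definable, convex saddlepoint problem that has a solution, and for almost every starting point, the anchored primal-dual method eventually stays on one manifold, and the saddlepoint operator is partly smooth at its iterates. We assume neither uniqueness nor an error bound, and we do not perturb the problem. Thus ranks stabilize on every semidefinite program with a primal-dual solution, and one final least-squares problem solves a quadratic program exactly. Without anchoring, identification fails for a quadratic program in two variables. The key is a limit theorem in Hilbert space: for an averaged map, the rescaled residual of Halpern's iteration converges strongly.
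\end{abstract}

\noindent{\bf Key words:} partial smoothness, active set identification, degeneracy, primal-dual splitting, Halpern iteration, semialgebraic
\medskip

\noindent{\bf AMS Subject Classification:} 49J53, 90C31, 90C25, 47H09, 14P10

\section{Introduction}
First-order methods often decide the discrete structure of a solution long before they compute the solution accurately. The support of a vector, the rank of a matrix, or the list of active constraints stops changing, and from then on the method is working on a smooth problem. This behavior, known as identification, was explained geometrically in \cite{Wright,Lewis,HareLewis}, and for primal-dual splitting in \cite{LFP}.

Lewis and Liang \cite{LL} reduced the explanation to one property of the optimality condition $0\in\Phi(u)$. If the graph of $\Phi$ is a manifold around $(\bar u,0)$, on which the projection $(u,v)\mapsto u$ has constant rank, then there is an active manifold $M$ satisfying
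\begin{equation}\label{classical}
v_k\in\Phi(u_k),\quad u_k\to\bar u,\quad v_k\to0\quad\Rightarrow\quad u_k\in M~~\mbox{eventually}.
\end{equation}
For subdifferentials, this hypothesis includes nondegeneracy: zero must lie in the relative interior of $\Phi(\bar u)$. Nondegeneracy holds for generic perturbations of semialgebraic problems \cite{BDL,DIL}. However, a given problem may have no nondegenerate solution, and even when it has one, the algorithm may converge elsewhere.

Several lines of work address this difficulty. One can estimate the active constraints of a nonlinear program by an auxiliary procedure \cite{OW}. For mirror-stratifiable functions, the strata visited by the iterates lie between two extremes \cite{FMP}. Under metric subregularity, primal-dual methods reach a certain union of manifolds \cite{DLLY}. Very recently, Liu, Lu and Ge \cite{LLG} proved that on {\em linear} programs the Chambolle--Pock method \cite{CP} identifies the full active set of its limit, degenerate or not. For semidefinite programs, the rank identification theorem of \cite{Jiang} assumes strict complementarity. To our knowledge, beyond linear programming, no theorem shows that a standard primal-dual method settles on a single manifold at a general degenerate limit.

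For the basic method there can be no such theorem. Consider the problem
\begin{equation}\label{toy}
\min_{(r,s)\in\R^2}\ \big\{\tfrac12s^2~:~r+s=0,~s\ge0\big\}.
\end{equation}
As we show in Section \ref{examples}, with admissible step sizes and from almost every starting point with $s\ge0$, the Chambolle--Pock iterates hit the bound $s\ge0$ and leave it again infinitely often.

The picture changes if we replace a fixed-point iteration $u_{k+1}=Tu_k$ by its {\em anchored} form, due to Halpern \cite{Halpern}:
\begin{equation}\label{halpern}
u_{k+1}=\frac1{k+1}\,a+\frac k{k+1}\,Tu_k\qquad(k=1,2,\ldots).
\end{equation}
The {\em anchor} $a$ is usually the starting point $u_1$. This scheme is popular because of its worst-case rate \cite{Lieder}, and with restarts it underlies recent linear programming solvers \cite{LuYang}. Existing identification results for it are either partial \cite{LuYang} or rest on the standard theorem for partly smooth functions \cite{LCYW}.

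Our main result, Theorem \ref{main}, applies to any convex saddlepoint problem with definable data and at least one solution. For all anchors outside a set of lower dimension, the anchored primal-dual method eventually remains on one manifold. Moreover, the constant rank property of \cite{LL} holds, with that active manifold, at every late iterate, even if it fails at the limit. Only the anchor is generic: the problem itself is arbitrary. For semialgebraic data, every semialgebraic function of the iterates also obeys an exact power law (Theorem \ref{power}).

The reason is that anchoring controls the {\em direction} in which the residual vanishes. For any averaged map $T$ with a fixed point, we prove in Theorem \ref{limit} that
\begin{equation}\label{key}
u_k+k(u_k-Tu_k)\to a.
\end{equation}
Thus each iterate is the exact solution of a Tikhonov regularized problem, whose center converges to $a$. For generic $a$, all such solutions eventually share the same structure.

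The result has limits. The identified manifold has the solution in its closure, but need not contain it. This is inherent in degenerate problems: from a positive starting point, the proximal point method for minimizing $\frac12s^2$ over $s\ge0$ never reaches zero. We give no bound on the identification time, and we treat neither restarts nor maps that are nonexpansive without being averaged.

In summary, a generic anchor breaks ties between competing active manifolds, much as a perturbed right-hand side does in the simplex method \cite{Charnes}. It thereby does the work of the nondegeneracy assumption, without changing the problem.

\section{Definable sets}\label{definable}
We write $\U$, $\X$ and $\Y$ for Euclidean spaces, and $B_\delta(a)$ for an open ball. The word ``definable'' refers to a fixed o-minimal structure on the real field. The reader may take it to mean ``semialgebraic''; other structures admit the exponential and the logarithm. A map, or an extended-valued function, is definable when its graph over its domain is definable. We use the following standard facts \cite{vdD,vdDM}.
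\begin{itemize}
\item
Sets described by first-order formulas in definable data are definable. In particular, definability passes to closures, inverses, gradients and proximal mappings.
\item
A nonempty definable set $S$ has a dimension, which is zero exactly when $S$ is finite, and $\dim(\cl S\setminus S)<\dim S=\dim\cl S$. The graph of a definable map has the dimension of its domain. The points over which a coordinate projection of $S$ has an infinite fiber form a definable set of dimension less than $\dim S$.
\item
The domain of a definable map has a finite partition into definable $C^{(2)}$-smooth manifolds, on each of which the map is $C^{(2)}$-smooth. The partition can be chosen to refine any given finite definable partition.
\end{itemize}
A statement holds for {\em generic} $a\in\U$ when it holds outside a closed definable set of dimension less than $\dim\U$. Such a set is nowhere dense and has measure zero.

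The following fact is of a familiar kind, but we include the proof.

\begin{lem}[Generic limits]\label{generic}
If a map $\psi\colon(0,1)\times\U\to\R^m$ is bounded and definable, then for generic $a\in\U$ it has a limit as $(\epsilon,w)\to(0,a)$.
\end{lem}

\pf
Let $n=\dim\U$. There is a definable set $D$ of dimension at most $n$ outside which $\psi$ is continuous. The closed set $E_1=\{w:(0,w)\in\cl D\}$ has dimension less than $n$, because $\{0\}\times E_1\subset\cl D\setminus D$.

Let $K(w)$ be the set of cluster values of $\psi$ at $(0,w)$. The set $\{(0,w,y):y\in K(w)\}$ lies in $\cl(\gph\psi)\setminus\gph\psi$, so it has dimension at most $n$. Hence the set $E_2$ of points $w$ for which $K(w)$ is infinite has dimension less than $n$.

Consider a point $a\notin E_1\cup\cl E_2$. For small $\delta>0$, the map $\psi$ is continuous on the connected set $(0,\delta)\times B_\delta(a)$. Therefore $K(a)$ is a nested intersection of nonempty compact connected sets, and so is nonempty and connected. Being finite, it is a single point.
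\finpf

\section{Anchored iterations}\label{anchored}
In this section $\Hs$ is any real Hilbert space. Given a map $T\colon\Hs\to\Hs$, we write $R=I-T$. The map $T$ is {\em averaged} when some constant $\beta>0$ satisfies
\begin{equation}\label{averaged}
|Tu-Tu'|^2+\beta|Ru-Ru'|^2\le|u-u'|^2\qquad(u,u'\in\Hs).
\end{equation}
Suppose $T$ is nonexpansive and has a fixed point, and let $\bar u$ be the fixed point nearest to the anchor $a$. Wittmann's theorem \cite{Wittmann} states that the iterates (\ref{halpern}) converge in norm to $\bar u$ when $u_1=a$. The same follows for any $u_1$, since two sequences with the same anchor satisfy $|u_k-u'_k|\le|u_1-u'_1|/k$.

The residual $Ru_k$ is known to be $O(1/k)$ \cite{Lieder}; for related analyses in continuous time see \cite{SPR,BN}. We need its exact leading term. The idea is to compare iterates separated by a long lag, as Reich and Shafrir \cite{RS} did for orbits of firmly nonexpansive maps. For integers $h,l\ge1$, define
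\[
D_h(l)=l(l+h)\,|u_{l+h}-u_l|^2\qquad\mbox{and}\qquad b_l=\Big(1+\frac1l\Big)|u_{l+1}-a|^2.
\]

\begin{lem}[Lag identity]\label{lag}
The iterates (\ref{halpern}) satisfy
\[
D_h(l+1)=l(l+h)\,|Tu_{l+h}-Tu_l|^2+h\,(b_{l+h}-b_l).
\]
\end{lem}

\pf
After a translation we may assume $a=0$, so that $(j+1)u_{j+1}=jTu_j$ for all $j$. Setting $k=l+h$, we have
\[
(k+1)u_{k+1}-(l+1)u_{l+1}=kTu_k-lTu_l.
\]
Take squared norms, and apply to each side the identity
\[
|\sigma x-\tau y|^2=\sigma\tau|x-y|^2+(\sigma-\tau)\big(\sigma|x|^2-\tau|y|^2\big).
\]
We obtain
\[
D_h(l+1)+h\big((k+1)|u_{k+1}|^2-(l+1)|u_{l+1}|^2\big)
=kl\,|Tu_k-Tu_l|^2+h\big(k|Tu_k|^2-l|Tu_l|^2\big).
\]
Since $j|Tu_j|^2-(j+1)|u_{j+1}|^2=b_j$ for every $j$, the result follows.
\finpf

\begin{thm}[Rescaled residual]\label{limit}
Suppose the map $T\colon\Hs\to\Hs$ is averaged and has a fixed point. For any anchor $a$ and any starting point $u_1$, the iterates (\ref{halpern}) satisfy
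\[
k(u_{k+1}-u_k)\to0\qquad\mbox{and}\qquad k(u_k-Tu_k)\to a-\bar u
\]
in norm, where $\bar u$ is the fixed point nearest to $a$. In particular, property (\ref{key}) holds.
\end{thm}

\pf
Define the rescaled steps
\begin{equation}\label{step}
z_k=(k+1)(u_{k+1}-u_k)=a-u_k-kRu_k.
\end{equation}
Since $u_k\to\bar u$, it suffices to prove $z_k\to0$. We first show that averages of these steps over long blocks are small, and then that the steps vary slowly.

Lemma \ref{lag} and inequality (\ref{averaged}) give
\begin{equation}\label{descent}
D_h(l+1)+\beta\,l(l+h)\,|Ru_{l+h}-Ru_l|^2\le D_h(l)+h(b_{l+h}-b_l).
\end{equation}
Drop the term involving $\beta$, and sum over $l=h,\ldots,m-1$. For all $m\ge h$ we deduce
\[
D_h(m)\le D_h(h)+h\sum_{j=0}^{h-1}(b_{m+j}-b_{h+j}).
\]
Dividing by $h^2$ shows
\begin{equation}\label{block}
\frac mh\,|u_{m+h}-u_m|\le\eta_h\quad(m\ge h),\qquad\mbox{where}\quad
\eta_h^2=2|u_{2h}-u_h|^2+\sup_{i,j\ge h}|b_i-b_j|.
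\end{equation}
The sequences $(u_k)$ and $(b_k)$ both converge, so each $\eta_h$ is finite and $\eta_h\to0$. The case $h=1$ shows that the sequence $(z_k)$ is bounded.

Next, sum (\ref{descent}) with $h=1$, this time keeping the term involving $\beta$. Since $(b_k)$ is bounded, the series $\sum_l l^2|Ru_{l+1}-Ru_l|^2$ converges. We also know $Ru_k\to R\bar u=0$. Equation (\ref{step}) therefore implies
\[
z_{k+1}-z_k=-(u_{k+1}-u_k)-Ru_{k+1}-k(Ru_{k+1}-Ru_k)\to0.
\]

Now fix $h$. Because $(z_k)$ is bounded and its successive differences tend to zero, we have
\[
\frac mh\,(u_{m+h}-u_m)=\frac1h\sum_{j=m}^{m+h-1}\frac m{j+1}\,z_j=z_m+o(1)\qquad\mbox{as}~m\to\infty.
\]
By (\ref{block}), $\limsup_m|z_m|\le\eta_h$. Letting $h\to\infty$ completes the proof.
\finpf

\noindent
{\bf Note.} When $T$ is linear and $u_1=a$, we have $kRu_k=a-T^ka$, so the theorem reduces to the classical strong convergence of the powers of an averaged linear map. The case $T=-I$ shows that nonexpansiveness alone is not enough.

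\section{Generic anchors}\label{anchors}
We return to a Euclidean space $\U$. If $T\colon\U\to\U$ is nonexpansive and $t>0$, then for each $w\in\U$ the equation
\[
u+t(u-Tu)=w
\]
has a unique solution $u=J_tw$, namely the fixed point of the contraction $u\mapsto(w+tTu)/(1+t)$. The curve $t\mapsto J_tw$ is the {\em Tikhonov path} with center $w$. If $T$ has fixed points, then by Browder's theorem \cite{Browder} this path converges, as $t\to\infty$, to the one nearest to $w$. If $T$ is definable, so is the map $(t,w)\mapsto J_tw$.

Theorem \ref{limit} says that the anchored iterates have the form
\begin{equation}\label{exact}
u_k=J_kw_k,\qquad\mbox{where}\quad w_k\to a.
\end{equation}
The sequence $(u_k)$ is not itself a definable object, but this representation lets us treat it as one. The implication (\ref{directional}) below takes the place of property (\ref{classical}).

\begin{thm}[Non-oscillation]\label{nonosc}
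Consider a definable averaged map $T\colon\U\to\U$ with a fixed point, and a partition of $\U$ into finitely many definable sets. For generic $a\in\U$ there exist a member $C$ of the partition and a constant $\delta>0$ such that
\begin{equation}\label{directional}
t>1/\delta,\quad|u+t(u-Tu)-a|<\delta\quad\Rightarrow\quad u\in\inT C.
\end{equation}
Consequently, for any starting point, the iterates (\ref{halpern}) lie in $\inT C$ eventually.
\end{thm}

\pf
Number the members of the partition, and let $\psi(\epsilon,w)$ be the number of the member containing $J_{1/\epsilon}w$. This function is definable and takes finitely many values. By Lemma \ref{generic}, for generic $a$ it is constant on some set $(0,\delta)\times B_\delta(a)$. Thus one member $C$ contains $J_t(B_\delta(a))$ for all $t>1/\delta$. Each set $J_t(B_\delta(a))$ is open, being the inverse image of a ball under the continuous map $I+tR$. This proves (\ref{directional}), and the last claim follows from (\ref{exact}).
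\finpf

The same representation gives exact rates.

\begin{thm}[Power laws]\label{power}
Consider a semialgebraic averaged map $T\colon\U\to\U$ with a fixed point, and a semialgebraic function $\phi\colon\U\to\R$. For generic anchors $a$, the iterates (\ref{halpern}) satisfy either $\phi(u_k)=0$ for all large $k$, or
\[
\phi(u_k)=c\,k^{q}\,(1+o(1))
\]
for some rational $q$ and some $c\ne0$. Which case holds, and the values of $q$ and $c$, do not depend on the starting point.
\end{thm}

\pf
We use the uniform asymptotics of semialgebraic families \cite[Section 5]{vdDM}: there is a finite set $Q$ of rationals such that, for each $w$, the function $t\mapsto\phi(J_tw)$ is either eventually zero or asymptotic to $ct^q$ for some $q\in Q$ and $c\ne0$.

Let $\theta(s)=s/(1+|s|)$. Apply Lemma \ref{generic} to the map $\psi$ whose components are the sign of $\phi(J_{1/\epsilon}w)$ and the numbers $\theta\big(\epsilon^q\phi(J_{1/\epsilon}w)\big)$ for $q\in Q$. For generic $a$, the limit of $\psi$ along the sequence $(1/k,w_k)$ from (\ref{exact}) equals the limit of $\psi(\epsilon,a)$ as $\epsilon\downarrow0$.

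If $\phi(J_ta)$ is eventually zero, the first component shows that $\phi(u_k)$ is too. Otherwise $t^{-q}\phi(J_ta)\to c\ne0$ for some $q\in Q$, and the corresponding component shows $k^{-q}\phi(u_k)\to c$.
\finpf

For example, $\phi$ might be the distance to the set of fixed points, or the violation of a constraint.

\section{Proximal mappings and partial smoothness}\label{proximal}
We recall the central notion of \cite{LL}.

\begin{defn}
{\rm
A set-valued mapping $\Phi$ on $\U$ is {\em partly smooth at $u$ for} $v\in\Phi(u)$ if, around $(u,v)$, its graph is a $C^{(1)}$-smooth manifold on which the projection to the first factor has constant rank. The projection of a small neighborhood of $(u,v)$ in the graph is then a manifold, the {\em active manifold}. The {\em dimension} of $\Phi$ is that of its graph.
}
\end{defn}

The model case is $\Phi=F+N_M$, where the map $F$ is $C^{(1)}$-smooth and $N_M$ is the normal space mapping of a $C^{(2)}$-smooth manifold $M\subset\U$. This mapping is partly smooth at every point of its graph, with active manifold $M$ and dimension $\dim\U$ \cite[Sections 4 and 5]{LL}.

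Theorem \ref{nonosc} places the iterates in the {\em interior} of a set. The next result converts that information into partial smoothness. Dimension arguments of this kind underlie the genericity theorems of \cite{BDL,DIL}. For a proper, lower semicontinuous convex function $f$ and $\gamma>0$, the point $\prox_{\gamma f}(\xi)$ is the minimizer of $\gamma f+\frac12|\cdot-\xi|^2$.

\begin{lem}[Interior points]\label{interior}
Consider a proper, lower semicontinuous convex function $f$ on $\X$, and a $C^{(2)}$-smooth manifold $M\subset\dom f$ on which $f$ is $C^{(2)}$-smooth. Suppose $\xi$ lies in the interior of the set $\prox_{\gamma f}^{-1}(M)$, and define $x=\prox_{\gamma f}(\xi)$ and $s=(\xi-x)/\gamma$. Let $\bar f$ be a $C^{(2)}$-smooth function agreeing with $f$ on $M$ near $x$. Then
\[
\gph\partial f=\gph(\nabla\bar f+N_M)\quad\mbox{around}~(x,s),
\]
and $s\in\ri\partial f(x)$.
\end{lem}

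\pf
The Minty map
\[
\xi'\mapsto(x',s')=\big(\prox_{\gamma f}(\xi'),\ (\xi'-\prox_{\gamma f}(\xi'))/\gamma\big)
\]
is a homeomorphism from $\X$ onto $\gph\partial f$, with inverse $(x',s')\mapsto x'+\gamma s'$. Let $G$ be the image of a small open neighborhood of $\xi$. Then $G$ is open in $\gph\partial f$.

For each pair $(x',s')\in G$, the point $x'$ lies in $M$ and locally minimizes $\bar f-\ip{s'}{\cdot}$ over $M$. Hence $G$ is contained in $\gph(\nabla\bar f+N_M)$, which is a manifold of dimension $\dim\X$. By invariance of domain, $G$ is open in this manifold too, so the two graphs agree around $(x,s)$.

In particular, the convex set $\partial f(x)$ agrees around $s$ with the affine space $s+N_M(x)$. Therefore $s$ lies in its relative interior.
\finpf

\section{Identifiability for anchored splitting}\label{splitting}
As in \cite{LL}, we study the problem
\[
\inf_{x\in\X}\,\sup_{y\in\Y}\ \big\{f(x)+p(x)+\ip{Ax}{y}-g(y)-q(y)\big\}.
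\]
Here $A\colon\X\to\Y$ is linear, and the functions $f$ and $g$ are proper, lower semicontinuous and convex. The functions $p$ and $q$ are convex and $C^{(2)}$-smooth, and their gradients have Lipschitz constants $L_p$ and $L_q$. The saddlepoints are the zeros, in the space $\U=\X\times\Y$, of the mapping
\[
\Phi(x,y)=\big(\partial f(x)+\nabla p(x)+A^*y\big)\times\big(\partial g(y)+\nabla q(y)-Ax\big).
\]
We choose step sizes $\gamma,\mu>0$ satisfying
\begin{equation}\label{steps}
\gamma L_p<1,\qquad\mu L_q<1,\qquad\Big(\frac1\gamma-L_p\Big)\Big(\frac1\mu-L_q\Big)>\|A\|^2.
\end{equation}
When $p$ and $q$ are linear, this is the usual condition $\gamma\mu\|A\|^2<1$. The following method is the iteration (\ref{halpern}) applied to the primal-dual step of \cite{CP,Condat,Vu}.

\begin{alg}[Anchored primal-dual splitting]\label{method}
{\rm
Choose an anchor $a\in\U$ and a starting point $u_1=(x_1,y_1)$. For $k=1,2,\ldots$, compute
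\begin{align*}
\xi_k&=x_k-\gamma\nabla p(x_k)-\gamma A^*y_k,&\hat x_k&=\prox_{\gamma f}(\xi_k),\\
\zeta_k&=y_k-\mu\nabla q(y_k)+\mu A(2\hat x_k-x_k),&\hat y_k&=\prox_{\mu g}(\zeta_k),
\end{align*}
and, with $\hat u_k=(\hat x_k,\hat y_k)$, set $u_{k+1}=(x_{k+1},y_{k+1})=(a+k\hat u_k)/(k+1)$.
}
\end{alg}

The structure of interest is carried by the proximal outputs $\hat u_k$, rather than by the averages $u_k$. The method also produces subgradients
\[
s_k=(\xi_k-\hat x_k)/\gamma\in\partial f(\hat x_k),\qquad t_k=(\zeta_k-\hat y_k)/\mu\in\partial g(\hat y_k),
\]
and hence a residual
\[
v_k=\big(s_k+\nabla p(\hat x_k)+A^*\hat y_k,\ t_k+\nabla q(\hat y_k)-A\hat x_k\big)\in\Phi(\hat u_k).
\]
We write $T$ for the map $u_k\mapsto\hat u_k$, and $\Theta$ for the map $u_k\mapsto(\xi_k,\zeta_k)$. Define self-adjoint linear maps on $\U$ by
\[
P(x,y)=(x/\gamma-A^*y,\ y/\mu-Ax),\qquad\Lambda(x,y)=(L_px,\ L_qy).
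\]
Condition (\ref{steps}) says that $P-\Lambda$ is positive definite. We let $|u|_P^2=\ip{Pu}{u}$, and define $|u|_\Lambda^2$ similarly. The first assertion below is standard \cite{HeYuan,Condat,Vu}.

\begin{lem}[The splitting map]\label{map}
The map $T$ is averaged for the norm $|\cdot|_P$, and its fixed points are the saddlepoints. The map $\Theta$ is a homeomorphism of $\U$.
\end{lem}

\pf
Let $h(x,y)=p(x)+q(y)$. The mapping $\Psi=\Phi-\nabla h$ is monotone. The optimality conditions for the two proximal steps show that $Tu$ is characterized by
\[
P(u-Tu)-\nabla h(u)\in\Psi(Tu).
\]
Hence the fixed points of $T$ are the zeros of $\Phi$.

Given $u,u'\in\U$, set $d=u-u'$, $\hat d=Tu-Tu'$ and $e=\nabla h(u)-\nabla h(u')$. Monotonicity of $\Psi$ gives $\ip{P(d-\hat d)}{\hat d}\ge\ip{e}{\hat d}$. The cocoercivity of $\nabla p$ and $\nabla q$ \cite[Corollary 18.17]{BC}, together with Young's inequality, gives $\ip{e}{\hat d}\ge-\frac14|d-\hat d|_\Lambda^2$. Consequently
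\[
|d|_P^2-|\hat d|_P^2-|d-\hat d|_P^2=2\ip{P(d-\hat d)}{\hat d}\ge-\tfrac12|d-\hat d|_\Lambda^2\ge-\tfrac12|d-\hat d|_P^2,
\]
which is (\ref{averaged}) with $\beta=\frac12$.

Finally, if $\Theta(u)=(\xi,\zeta)$, then
\[
Pu-\nabla h(u)=\big(\xi/\gamma,\ \zeta/\mu-2A\prox_{\gamma f}(\xi)\big).
\]
The left side is a homeomorphism of $\U$ as a function of $u$, because it is the gradient of a smooth strongly convex function. The right side is a homeomorphism as a function of $(\xi,\zeta)$, because it is triangular. Hence $\Theta$ is a homeomorphism.
\finpf

A {\em smooth partition} for a definable function $f$ is a finite partition of $\dom f$ into definable $C^{(2)}$-smooth manifolds, on each of which $f$ is $C^{(2)}$-smooth. By Section \ref{definable}, one always exists. In applications there is usually a natural choice: sign patterns for the $\ell_1$ norm, relative interiors of faces for a polyhedron, and sets of constant rank for the semidefinite cone or the nuclear norm.

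\begin{thm}[Identifiability without nondegeneracy]\label{main}
Suppose the functions $f,g,p,q$ are definable, that a saddlepoint exists, and that condition (\ref{steps}) holds. Fix any smooth partitions for $f$ and $g$. For generic anchors $a$, there exist members $M$ and $N$ of these partitions with the following property.

From any starting point, Algorithm \ref{method} satisfies $\hat u_k\to\bar u$ and $v_k\to0$, where $\bar u$ is the saddlepoint nearest to $a$ in the norm $|\cdot|_P$, and for all large $k$:
\begin{enumerate}
\item[{\rm (i)}]
$\hat x_k\in M$ and $\hat y_k\in N$;
\item[{\rm (ii)}]
$s_k\in\ri\partial f(\hat x_k)$ and $t_k\in\ri\partial g(\hat y_k)$;
\item[{\rm (iii)}]
$\Phi$ is partly smooth at $\hat u_k$ for $v_k$, with active manifold $M\times N$ and dimension $\dim\U$.
\end{enumerate}
\end{thm}

\pf
By Lemma \ref{map} and Wittmann's theorem, $u_k\to\bar u$, and so $\hat u_k=Tu_k\to\bar u$. With $h$ as in the previous proof, we have
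\[
v_k=P(u_k-\hat u_k)+\nabla h(\hat u_k)-\nabla h(u_k)\to0.
\]

The map $T$ is definable, with values in $\dom f\times\dom g$. As $M$ and $N$ range over the two smooth partitions, the sets $T^{-1}(M\times N)$ therefore form a finite definable partition of $\U$. Apply Theorem \ref{nonosc}, using the norm $|\cdot|_P$. For generic $a$ we obtain $M$ and $N$, independent of the starting point, such that
\[
u_k\in\inT T^{-1}(M\times N)\quad\mbox{for all large}~k.
\]
This proves (i).

Next, observe that
\[
T^{-1}(M\times N)=\Theta^{-1}\big(\prox_{\gamma f}^{-1}(M)\times\prox_{\mu g}^{-1}(N)\big).
\]
Since $\Theta$ is a homeomorphism, $\xi_k$ is interior to $\prox_{\gamma f}^{-1}(M)$ and $\zeta_k$ is interior to $\prox_{\mu g}^{-1}(N)$. Lemma \ref{interior} now gives (ii).

The same lemma shows that, around $(\hat u_k,v_k)$, the graph of $\Phi$ agrees with that of $F+N_{M\times N}$, where
\[
F(x,y)=\big(\nabla\bar f(x)+\nabla p(x)+A^*y,\ \nabla\bar g(y)+\nabla q(y)-Ax\big)
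\]
for local $C^{(2)}$-smooth extensions $\bar f$ and $\bar g$ of $f|_M$ and $g|_N$. This is the model case of Section \ref{proximal}, so (iii) follows.
\finpf

The exceptional anchors do not depend on the starting point. The theorem therefore applies, with probability one, when $u_1=a$ is drawn from any distribution with a density. It is also consistent with the nondegenerate theory. If $\Phi$ happens to be partly smooth at $\bar u$ for $0$, then by (\ref{classical}) the points $\hat u_k$ eventually lie in the corresponding active manifold, and by (iii) that manifold agrees with $M\times N$ around them.

\medskip
\noindent
{\bf Note.} The proof of property (i) uses only that $T$ is averaged and definable, and that the proximal outputs are definable functions of $u_k$. The same conclusion therefore holds for the anchored form of any averaged splitting method with definable data and a fixed point. Examples are the forward-backward and Douglas--Rachford methods, and the over-relaxed Chambolle--Pock method with relaxation parameter less than two.

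\section{Examples: semidefinite and quadratic programming}\label{examples}
Consider first the semidefinite program
\[
\min\{\ip{C}{X}:AX=b,~X\succeq0\}
\]
over symmetric $n$-by-$n$ matrices. We take $f$ to be the indicator function of the semidefinite cone, $p=\ip{C}{\cdot}$, $g=0$ and $q=\ip{b}{\cdot}$. Algorithm \ref{method} then produces a primal matrix $\hat X_k=\hat x_k$ and a dual slack $\hat S_k=-s_k$. Both are positive semidefinite, they are orthogonal, and $\hat S_k-C-A^*\hat y_k\to0$.

\begin{cor}[Rank identification]
Suppose the program and its dual have optimal solutions with equal values, and $\gamma\mu\|A\|^2<1$. For generic anchors there is an integer $\rho$ such that
\[
\rank\hat X_k=\rho\quad\mbox{and}\quad\rank\hat S_k=n-\rho\qquad\mbox{for all large}~k.
\]
Each of the $n$ nonzero eigenvalues of these two matrices is asymptotic to $ck^{-\nu}$ for some $c>0$ and some rational $\nu\ge0$.
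\end{cor}

\pf
Apply Theorem \ref{main} to the partition of the cone by rank. Property (ii) says exactly that the two ranks sum to $n$. The ordered eigenvalues are semialgebraic functions of $u_k$, and they converge, so Theorem \ref{power} gives the last claim.
\finpf

Thus all late iterates are strictly complementary, even for programs that have no strictly complementary solution.

Now suppose that $f$ and $g$ are piecewise linear-quadratic and that $p$ and $q$ are quadratic, as in convex quadratic programming. The proximal mappings are then piecewise affine \cite[Proposition 12.30]{VA}, and hence so is $T$. In this case the identified structure determines the solution exactly.

\begin{cor}[Finite termination]
In the piecewise linear-quadratic case, suppose a saddlepoint exists and condition (\ref{steps}) holds. For generic anchors $a$, the map $T$ agrees with one affine map $T_0$ around $u_k$ for all large $k$. The limit $\bar u$ is the solution of the least-squares problem
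\[
\min\{|u-a|_P^2:T_0u=u\}.
\]
\end{cor}

\pf
Partition $\U$ into finitely many semialgebraic sets on each of which $T$ is affine. Let $C$ be the member given by Theorem \ref{nonosc}, and let $T_0$ be the affine map agreeing with $T$ on $C$. Since $C$ has nonempty interior, $T_0$ is nonexpansive for $|\cdot|_P$. Since $\bar u\in\cl C$, we have $T_0\bar u=\bar u$.

By (\ref{directional}), the point $J_ta$ lies in $C$ for all large $t$, so it is also the point with parameter $t$ on the Tikhonov path of $T_0$ with center $a$. By Browder's theorem, this common path converges both to $\bar u$ and to the fixed point of $T_0$ nearest to $a$.
\finpf

Finally we return to problem (\ref{toy}), which shows that we can dispense neither with the anchor nor with its genericity. Let $f(r,s)=\frac12s^2$ for $s\ge0$, and $+\infty$ otherwise. Let $A(r,s)=r+s$, and let $g$, $p$ and $q$ be zero. The step sizes $\gamma=1$ and $\mu=\frac13$ satisfy (\ref{steps}). Writing $\alpha_+=\max\{\alpha,0\}$, we find
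\[
T(r,s,y)=\Big(r-y,\ \tfrac12(s-y)_+,\ \tfrac13\big(r+(y-s)_+\big)\Big).
\]
The only saddlepoint is the origin. We say that a nonnegative sequence {\em oscillates} if it is zero infinitely often and positive infinitely often.

\begin{prop}[Sharpness]
The following hold for this example.
\begin{enumerate}
\item[{\rm (i)}]
For the unanchored iteration $u_{k+1}=Tu_k$, if $s_1\ge0$ and $(r_1,y_1)\ne(0,0)$, then the second coordinate $s_k$ of $u_k$ oscillates.
\item[{\rm (ii)}]
For Algorithm \ref{method} with $u_1=a=(a_r,a_s,a_y)\ne0$, the second coordinate $\hat s_k$ of $\hat u_k$ is eventually positive if $a_s>a_r$, is eventually zero if $a_s<a_r$, and oscillates if $a_s=a_r$.
\end{enumerate}
\end{prop}

\pf
(i) Suppose $s\ge0$ and the first and third coordinates of $T(r,s,y)$ vanish. Then $y=r=-(y-s)_+\le0$, so $(y-s)_+=0$ and $r=y=0$. By induction, $(r_k,y_k)\ne(0,0)$ for all $k$.

Suppose $s_k=0$ for all large $k$. Then eventually $y_k\ge0$, and the pair $(r_k,y_k)$ evolves by the linear map $(r,y)\mapsto(r-y,(r+y)/3)$. This map has the nonreal eigenvalues $(2\pm i\sqrt2)/3$, so no nonzero orbit stays in the half-plane $y\ge0$. This is a contradiction.

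Suppose instead $s_k>0$ for all large $k$. Then eventually $s_k>y_k$, the pair $(r_k,y_k)$ evolves by the map $B(r,y)=(r-y,r/3)$, and the quantity $s_k-2r_k+3y_k$ is halved at each step. The eigenvalues of $B$ are $3^{-1/2}e^{\pm i\pi/6}$, so $B^6=-I/27$. For large $k$ and all $j\ge0$ we deduce
\[
0<s_{k+6j}=64^{-j}(s_k-2r_k+3y_k)+(-27)^{-j}(2r_k-3y_k).
\]
This forces $2r_k=3y_k$ for all large $k$. Hence $(r_k,y_k)$ is a real eigenvector of $B$, again a contradiction.

(ii) For $u=(r,s,y)$, the second coordinate of $u-Tu$ minus the first is $(s-y)-\frac12(s-y)_+$, which has the sign of $s-y$. By Theorem \ref{limit}, $k$ times this quantity, evaluated at $u_k$, converges to $a_s-a_r$. The first two claims follow.

If $a_s=a_r$, define $c=(3(a_r-a_y),\,a_r,\,a_r)$. Then $c-Tc=a$. Since the last two coordinates of $c$ are equal, $T(c+e)=Tc+Te$ for all $e\in\R^3$. As $T$ is positively homogeneous, the vectors $e_k=ku_k-c$ therefore satisfy $e_{k+1}=Te_k$, with
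\[
e_1=-Tc=(3a_y-2a_r,\ 0,\ a_y-a_r).
\]
Because $a\ne0$, part (i) applies to the sequence $(e_k)$. Finally $k\hat u_k=Tc+e_{k+1}$, so $k\hat s_k$ is the second coordinate of $e_{k+1}$, and this oscillates.
\finpf

Part (i) shows that the linear programming theorem of \cite{LLG} does not extend to quadratic programs. Part (ii) shows that the exceptional set of anchors in Theorem \ref{main} can be a hyperplane, on whose two sides the method identifies two different manifolds.

\end{document}
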